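\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\n}{\mathfrak n}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
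\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A Langlands correspondence for quasi-homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define Hecke operators on functions of vector bundles over a punctured surface singularity, indexed by the curves through the singular point. Suppose the singularity is quasi-homogeneous and its link is a rational homology sphere. To every representation of the fundamental group of the link we attach a Hecke eigenfunction, whose eigenvalues are the traces of holonomy along algebraic knots. For quotient singularities this is a bijection. Unipotent ramification is allowed, and it yields a reciprocity law for torsion-free modules over plane curve singularities.
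\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Huang and Jiang \cite{HJ} treat functions on torsion-free modules over the cusp as local automorphic forms, with a view toward a Langlands theory for singular and higher-dimensional schemes. Their Hecke operators sum over all submodules of a given colength. These operators commute in the limit of infinite rank, but not in general, and no Galois side is attached to them.

In this paper we construct commuting Hecke operators in every rank, identify a Galois side, and prove a reciprocity law. The starting point is that a torsion-free module on a plane curve is a parabolic bundle on the punctured formal plane. The punctured spectrum of any normal surface singularity is a regular scheme of dimension one. Topologically it is a $3$-manifold, and its closed points are knots. We modify bundles at these closed points, and the knots play the role of Frobenius classes.

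The closest earlier work concerns projective curves over local fields \cite{Kon,EFK,BK,BKPW}, where Hecke operators are also integrals over Grassmannians. The shape of our law is suggested by $S$-duality, which exchanges 't~Hooft and Wilson operators \cite{KW}. For $3$-manifolds, $S$-duality has led to conjectural equalities of dimensions between dual groups \cite{Jor}, studied for $S^3/\Gamma$ in \cite{KT}. For $\GL_n$ those equalities are tautologies, and the content lies in the operators. We know of no earlier construction or diagonalization of such operators for a singularity.

\subsection{Main results}\label{ss:main}
Let $(R,\mathfrak m)$ be the completion of a two-dimensional normal positively graded $\C$-algebra whose Proj is $\PP^1$. Equivalently, $R$ is a quasi-homogeneous surface singularity whose link is a rational homology sphere. Examples are $\C[\![x,y]\!]$ with any positive weights, all quotient singularities, and $x^a+y^b+z^c=0$ with pairwise coprime exponents.

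Fix finitely many homogeneous prime divisors $D_j$, possibly none, and integers $g_j\geq2$. Let $U$ be the root stack of $\Spec R\setminus\{\mathfrak m\}$ of order $g_j$ at $D_j$. Let $\Bun_n(U)$ be the set of isomorphism classes of rank $n$ vector bundles on $U$. If there are no $D_j$, these are the maximal Cohen--Macaulay $R$-modules of rank $n$.

By a \emph{place} we mean a closed point $c$ of $U$ other than the $D_j$. It is an irreducible curve germ, not necessarily homogeneous, with function field $K_c\simeq\C(\!(\varpi)\!)$. Let $\Pi$ be the fundamental group of the link of $R$ with the links of the $D_j$ removed. The knot of $c$ gives a conjugacy class $\gamma_c$ in $\Pi$.

\begin{definition}
\begin{enumerate}
\item Let $\Gr^i(M|_c)$ be the set of $K_c$-subspaces $V\subseteq M|_c$ of codimension $i$, and put $M_V=\ker(M\to M|_c/V)$. The \emph{$i$-th Hecke operator at $c$} is
\begin{equation}\label{eq:T}
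(T_c^if)(M)=\int_{\Gr^i(M|_c)}f(M_V)\,d\chi .
\end{equation}
The integral is with respect to Euler characteristic; see \S\ref{ss:hecke}.
\item A \emph{parameter} of rank $n$ is a representation $\sigma\colon\Pi\to\GL_n(\C)$ such that $(\sigma(\mu_j)-1)^{g_j}=0$ for the meridian $\mu_j$ of each $D_j$.
\item A nonzero function $f$ on $\Bun_n(U)$ \emph{has parameter $\sigma$} if
\[
T_c^if=\tr\bigl(\Lambda^i\sigma(\gamma_c)\bigr)\,f\qquad\text{for all places $c$ and all $0\leq i\leq n$.}
\]
\end{enumerate}
\end{definition}

In \S\ref{s:cone} we define a space $\cA_n(U)$ of constructible functions on $\Bun_n(U)$, spanned by explicit Poincar\'e series.

\begin{theorem}[Reciprocity]\label{thm:main}
The space $\cA_n(U)$ is finite-dimensional. All $T_c^i$ preserve it and commute on it. Moreover:
\begin{enumerate}
\item For every parameter $\sigma$ of rank $n$, there is $f_\sigma\in\cA_n(U)$ with parameter $\sigma$.
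\item If $\sigma$ is irreducible, $f_\sigma$ can be chosen to vanish on all decomposable bundles.
\item Every joint eigenfunction in $\cA_n(U)$ has a parameter.
\end{enumerate}
\end{theorem}

In most cases $\Pi$ is infinite and the classification of bundles on $U$ is wild. For quotients, the theorem describes the spectrum on all functions.

\begin{theorem}\label{thm:finite}
Let $\Gamma\subset\GL_2(\C)$ be finite, and let $U=[(\Spec\C[\![x,y]\!]\setminus0)/\Gamma]$.
\begin{enumerate}
\item $\cA_n(U)$ is the space of all functions on $\Bun_n(U)$.
\item Suppose $\Gamma$ contains no reflections, so that $\Pi=\Gamma$. Then $f_\sigma$ is unique up to a scalar. As $\sigma$ runs through the $n$-dimensional representations of $\Gamma$, the $f_\sigma$ form a basis of $\cA_n(U)$.
\end{enumerate}
\end{theorem}

The McKay correspondence also labels $\Bun_n(U)$ by representations of $\Gamma$. The bijection in (b) is a different one, since the $f_\sigma$ are usually not delta functions; see Example~\ref{ex:E8}.

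\begin{remark}
Outside Theorem~\ref{thm:finite}, we do not classify eigenfunctions that lie outside $\cA_n(U)$. Also, the eigenvalues record $\sigma$ only on algebraic knots, and in general this does not determine $\sigma$.
\end{remark}

\subsection{Torsion-free modules on plane curves}
Let $S=\C[\![x,y]\!]$, and let $F$ be a reduced weighted homogeneous polynomial. Take $R=S$, let the $D_j$ be the branches of $F$, and let all $g_j=2$. A rank $n$ bundle on $U$ is then a pair of free modules $M\supseteq M'\supseteq FM$ of rank $n$, that is, a matrix factorization \cite{Eis}. The map $(M,M')\mapsto N=M/M'$ identifies $\Bun_n(U)$ with the set of torsion-free $S/(F)$-modules having at most $n$ generators. The modification $N_V$ is the image of $M_V$ in $N$, a submodule of finite colength. So for $n$ large, the $T_c^i$ act on functions of torsion-free modules of a fixed rank $d$. This is the space $\cA_{\GL_d}$ of \cite{HJ}, taken over $\C$.

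\begin{corollary}\label{cor:curve}
Let $\sigma$ be an $n$-dimensional representation of the group of the link of $F$, with $(\sigma(\mu)-1)^2=0$ for all meridians $\mu$. Then some function on torsion-free $S/(F)$-modules with at most $n$ generators has parameter $\sigma$. If $F$ is a simple singularity, every joint eigenfunction has such a parameter.
\end{corollary}

For the cusp, the normalization corresponds to the representation of the trefoil group onto $\SL_2(\Z)$; see Example~\ref{ex:cusp}. Larger values of $g_j$ give flags of torsion-free modules.

\subsection{Hall and Hecke algebras}
The proof passes through the Hall algebra $\cH$ generated by line bundles on the exceptional orbifold curve of $R$. We show that $\bigoplus_n\cA_n(U)$ is a twisted cocenter of $\cH$ (Theorem~\ref{thm:cocenter}), and we compute its spectrum in terms of a Kac--Moody root system (Theorem~\ref{thm:spectrum}). By work of Crawley-Boevey and Shaw, the same roots govern the representations of $\Pi$.

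The Euler characteristic in \eqref{eq:T} is the case $q=1$ of a measure. Commutativity persists over finite fields, with no homogeneity assumption.

\begin{theorem}\label{thm:q}
Let $R$ be any complete normal local domain of dimension two with residue field $\mathbb F_q$. Let $U$ be a root stack of its punctured spectrum. Then the manifolds $\Gr^i(M|_c)$ carry natural measures, with locally constant densities in $q^{\frac12\Z}$, such that the operators \eqref{eq:T} formed with these measures commute at distinct places.
\end{theorem}

\begin{question}
Does Theorem~\ref{thm:main}(a) hold for all normal surface singularities? What is the spectrum in Theorem~\ref{thm:q}?
\end{question}

\section{Main players}

\subsection{Cones}
Let $\X$ be a weighted projective line, that is, an orbifold $\PP^1$ with stabilizer of order $p_x$ at $x$. Thus $\cO(p_xx)\simeq\cO(1)$. Let $\cL=\cO(\sum b_xx)$ have degree $\sum b_x/p_x>0$. Fix marked points $x_1,\dots,x_r$, with $r\geq2$, outside of which $(p_x,b_x)=(1,0)$. We abbreviate the subscript $x_i$ to $i$.

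Put $R=\prod_{k\geq0}H^0(\X,\cL^k)$. Let $Y$ be the base change of $\Spec_\X\bigoplus_{k\geq0}\cL^k$ to this completed ring. It is a regular stack, proper over $\Spec R$. It has a projection $\pi\colon Y\to\X$ and a zero section $\X\subset Y$ with conormal bundle $\cL$. Put $U=Y\setminus\X$.

The completion of $Y$ at $x$ is the quotient of $\Spec\C[\![s,v]\!]$ by a cyclic group of order $p=p_x$. Here $\X=\{v=0\}$, and $s^p$ is a coordinate on $\PP^1$. The canonical rational section of $\cL$ is a rational function $w$ on $Y$, given in this chart by $w=s^{b_x}v$. The fiber of $\pi$ over $x$ is a closed point of $U$ whose stabilizer has order $g_x=\gcd(p_x,b_x)$.

Every $U$ of \S\ref{ss:main} has this form. Indeed, by \cite{Pin}, $R$ is the completed section ring of a $\mathbb Q$-divisor $\sum(b'_x/p'_x)x$ on $\PP^1$, written in lowest terms. Its homogeneous prime divisors are the fibers. It remains to multiply $(p'_x,b'_x)$ by $g_j$ when the fiber over $x$ is $D_j$.

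\subsection{Knots and parameters}
Over the unmarked locus, $w$ trivializes the Seifert fibration of the link. The complement of the marked fibers therefore has fundamental group
\[
\langle\lambda_1,\dots,\lambda_r\mid\lambda_1\cdots\lambda_r=1\rangle\times\langle h\rangle,
\]
where $\lambda_i$ encircles $x_i$ and $h$ is the class of a fiber. Put $\lambda_x=1$ for unmarked $x$. The meridian of the $i$-th fiber is the path $(s,v)=(e^{2\pi\sqrt{-1}\,\vartheta/g_i},1)$ with $0\leq\vartheta\leq1$. Its class is $\lambda_i^{p_i/g_i}h^{b_i/g_i}$. So a parameter is a representation of the displayed group such that
\begin{equation}\label{eq:param}
\bigl(\sigma(\lambda_i)^{p_i/g_i}\sigma(h)^{b_i/g_i}-1\bigr)^{g_i}=0\qquad(1\leq i\leq r).
\end{equation}
The knot of a formal curve is that of any close convergent approximation.

\begin{lemma}\label{lem:knot}
The closure of a place $c$ in $Y$ meets $\X$ in a divisor $mx$ with $m\geq1$. The class $\gamma_c$ contains an element $\lambda_x^kh^l$ with $m=p_xl-b_xk$.
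\end{lemma}
\begin{proof}
The closure is finite over a complete local domain, so it has a single closed point $x$. Suppose $c$ is not the fiber over $x$. Then $\gamma_c$ contains $\lambda_x^kh^l$ with $k=\ord_c(s^p)$ and $l=\ord_c(w)$. The chart has degree $p$ over $c$, so $m=\ord_c(v^p)=pl-b_xk$.

If $c$ is the fiber, then $g_x=1$ and $m=1$. Choose $k,l$ with $pl-b_xk=1$. The knot $(0,e^{2\pi\sqrt{-1}\,\vartheta/p})$ is homotopic to $(\epsilon e^{2\pi\sqrt{-1}\,k\vartheta/p},e^{2\pi\sqrt{-1}\,\vartheta/p})$, whose class is $\lambda_x^kh^l$.
\end{proof}

\subsection{Hecke operators}\label{ss:hecke}
We use two standard properties of integration of constructible functions against Euler characteristic. The first is Fubini's theorem. The second is \emph{localization}: the integral of a torus-invariant function equals its integral over the fixed locus.

A function $f$ on $\Bun_n(U)$ is \emph{constructible} if $b\mapsto f(M_b)$ is constructible for every variety $B$ and every bundle $M$ on $U\times B$.

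Choose a basis of $M|_c$. Then $\Gr^i(M|_c)$ is the inverse limit of the varieties $G_N=\Gr^i(\C[\varpi]/\varpi^N)$. The finite $R$-algebra $\End(M)$ spans $\End(M|_c)$ over $K_c$. Hence the image of $1+\mathfrak m\End(M)\subseteq\Aut(M)$ in $\GL(M|_c)$ contains a congruence subgroup. So for large $N$, the isomorphism class of $M_V$ depends only on the image of $V$ in $G_N$.

Lifting the affine coordinates of $G_N$ to polynomials in $\varpi$ puts the $M_V$ into families. Thus $f(M_V)$ is constructible on $G_N$, and we define \eqref{eq:T} as its integral. This does not depend on $N$, since $G_{N+1}\to G_N$ is an affine bundle. It does not depend on the basis, by the change of variables formula of motivic integration with the class of $\mathbb A^1$ set to $1$; see \cite{LS}.

\section{Hecke operators on the exceptional curve}

The Hall algebra of $\X$ consists of the constructible functions on coherent sheaves that are supported on a bounded family \cite{Joy}. Its product is
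\[
(u*u')(G)=\int_{G'\subseteq G}u(G')\,u'(G/G')\,d\chi .
\]
Write $\delta_G$ for the indicator function of the isomorphism class of $G$. Call $u$ \emph{primitive} if it is supported on indecomposable sheaves. For primitive $u_1,\dots,u_k$, localization for the torus scaling the summands gives
\begin{equation}\label{eq:coproduct}
(u_1*\dots*u_k)(G_1\oplus\dots\oplus G_l)=\sum_{J_1\sqcup\dots\sqcup J_l=\{1,\dots,k\}}\ \prod_{a=1}^lu_{J_a}(G_a).
\end{equation}
Here $u_J$ is the ordered product of the $u_j$ with $j\in J$, and $u_\emptyset=\delta_0$. It follows that primitive functions form a Lie algebra, as in \cite{Rie}.

\begin{definition}
Let $\cH=\bigoplus_{n\geq0}\cH_n$ be the algebra generated by the $\delta_L$, for $L$ a line bundle. Let $\n=\bigoplus_{n\geq1}\n_n$ be the Lie algebra they generate. The subscript is the rank.
\end{definition}

Elements of $\cH$ are supported on vector bundles, and $\n_1=\C[\operatorname{Pic}\X]$. Define operators on $\n_1$ by $\theta_x\delta_L=\delta_{L(x)}$ and $t\delta_L=\delta_{L(1)}$. Then $\theta_x^{p_x}=t$.

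Let $E'\subseteq E$ be bundles of rank $n$ that agree away from $x$. By the graded Smith normal form, the completion of $E$ at $x$ has a homogeneous basis $\mathbf e_1,\dots,\mathbf e_n$ such that the $s^{a_k}\mathbf e_k$ form a basis of $E'$. We call such a basis \emph{adapted}. The multiset $\{a_k\}$ depends only on $E/E'$. For a symmetric polynomial $\phi(\theta_1,\dots,\theta_n)$, let $\phi[E/E']$ be its coefficient of $\theta_1^{a_1}\cdots\theta_n^{a_n}$. Put
\[
(H_{x,\phi}u)(E)=\int_{E'\subseteq E}\phi[E/E']\,u(E')\,d\chi .
\]
Write $e_i$ for the elementary symmetric polynomials and $\psi_m$ for the power sums. Note that $(H_{x,e_n}u)(E)=u(E(-x))$.

For an indecomposable torsion sheaf $Q$ of length $m$ at $x$, let $D_Q$ be the derivation $u\mapsto[u,\delta_Q]$. There are $p_x$ such sheaves for each $m$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item The map $\phi\mapsto H_{x,\phi}$ is a ring homomorphism.
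\item $D_Q$ preserves $\n$ and $\cH$. It sends $\delta_L$ to $\delta_{L(mx)}$ if $L(mx)/L\simeq Q$, and to $0$ otherwise.
\item On $\cH$ we have $H_{x,\psi_m}=\sum_QD_Q$.
\item The product $\n_1^{\otimes n}\twoheadrightarrow\cH_n$ and the iterated bracket $\beta\colon\n_1^{\otimes n}\twoheadrightarrow\n_n$ intertwine $\phi(\theta_x^{(1)},\dots,\theta_x^{(n)})$ with $H_{x,\phi}$. Here $\theta_x^{(k)}$ acts on the $k$-th factor.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The kernel of $H_{x,\phi}H_{x,\phi'}$ at $E''\subseteq E$ is the integral of $\phi[E/E']\,\phi'[E'/E'']$ over the intermediate $E'$. Localize for the diagonal torus of a basis adapted to $E''$. The fixed $E'$ have bases $s^{a'_k}\mathbf e_k$ with $0\leq a'_k\leq a_k$. Their contributions add up to $(\phi\phi')[E/E'']$.

(b), (c) A bundle $E$ has no torsion subsheaf. So $(D_Qu)(E)$ is the integral of $u(E')$ over all $E'\subseteq E$ with $E/E'\simeq Q$. The function $D_Q\delta_L$ is primitive of rank one, hence supported on line bundles. This proves (b). Summing over $Q$ proves (c).

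(d) For $\phi=\psi_m$ this follows from (b) and (c). The general case follows from (a).
\end{proof}

In particular, all $H_{x,\phi}$ commute on $\cH_n$. Since $H_{x,e_n}$ is invertible, we may allow Laurent polynomials $\phi$. A \emph{system} is a family $\xi=(\xi_x)_{x\in\X}$ of $n$-element multisets in $\C^\times$. It \emph{occurs} in a finite-dimensional module if $H_{x,\phi}$ acts by $\phi(\xi_x)$, for all $x$ and $\phi$, on some composition factor. By commutativity, this factor then appears both as a submodule and as a quotient.

Let $\tau$ be the automorphism $(\tau u)(E)=u(E\otimes\cL^{-1})$. In rank $n$ we have $\tau=\prod_iH_{x_i,e_n}^{b_i}$. Put
\[
W_n=\n_n/(1-\tau)\n_n,\qquad W=\textstyle\bigoplus_{n\geq1}W_n .
\]

\section{The spectrum of $W$}

\subsection{Roots}
A \emph{type} of rank $n\geq1$ is an array $\mathbf m=(m_{ij})_{1\leq i\leq r,\,1\leq j\leq p_i}$ of nonnegative integers whose rows all sum to $n$. The type of a bundle on $\X$ lists the multiplicities of the characters in its fibers at the $x_i$.

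Consider the star-shaped quiver whose $i$-th arm has $p_i-1$ vertices, with arrows pointing to the center. Let $\mathfrak g$ be its Kac--Moody algebra. To $\mathbf m$ attach the dimension vector $\alpha$ with $\alpha_0=n$ at the center and $\alpha_{ij}=\sum_{j'>j}m_{ij'}$ on the arms. We call $\mathbf m$ a \emph{root} if $\alpha$ is a root of $\mathfrak g$. Reflections along the arms show that this property survives any permutation within a row. We use the following known results.

\begin{theorem}\label{thm:known}
Let $\eta_{ij}\in\C^\times$ for $1\leq i\leq r$ and $1\leq j\leq p_i$.
\begin{enumerate}
\item \textup{\cite[Theorem 1.1]{CB}} The type of an indecomposable bundle on $\X$ is a root.
\item \textup{(Schofield; see \cite[\S10]{Lus})} In the algebra of constructible functions on representations of the quiver, the indicator functions of the simple representations generate the Lie algebra $\mathfrak g^+$.
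\item \textup{\cite[Theorem 1.8]{CBS}, \cite[Theorem 1.1]{CBH}} Suppose $A_1,\dots,A_r\in\GL_n(\C)$ act irreducibly and satisfy
\begin{equation}\label{eq:DS}
A_1\cdots A_r=1,\qquad\textstyle\prod_j(A_i-\eta_{ij})=0 .
\end{equation}
Then the type defined by $\alpha_{ij}=\rk\prod_{j'\leq j}(A_i-\eta_{ij'})$ is a root.
\item \textup{\cite[Theorem 1.3 and \S2]{CB}} Suppose $\mathbf m$ is a root and $\prod\eta_{ij}^{m_{ij}}=1$. Then \eqref{eq:DS} has a solution in which $A_i$ has characteristic polynomial $\prod_j(T-\eta_{ij})^{m_{ij}}$.
\end{enumerate}
\end{theorem}

To read (d) from \cite{CB}, reorder the pairs $(\eta_{ij},m_{ij})$ so that each row of $\mathbf m$ is nonincreasing. Then $\alpha$ defines conjugacy classes, and the cited theorem gives a solution in their closures.

\subsection{Locality}
Let $B=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ act on $\n_1^{\otimes n}$ factorwise. This is a finite free $B$-module. By Lemma~\ref{lem:local}(d), $\n_n$ is a finite $B^{S_n}$-module.

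The next lemma reflects the relation between Hall algebras of $\X$ and loop algebras \cite{Sch,CB2,DSX}. We prove it directly. The first step is the functional equation for rank two Eisenstein series (compare \cite{Kap}). The second is the argument of Dong's lemma for vertex algebras.

\begin{lemma}\label{lem:diag}
The $B^{S_n}$-module $\n_n$ is supported on the diagonal $t_1=\dots=t_n$.
\end{lemma}
\begin{proof}
Let $E$ have rank two. For $L\in\operatorname{Pic}\X$, let $a(L)$ be the Euler characteristic of the set of subbundles of $E$ isomorphic to $L$. Let $d(L)=\dim\Hom(L,E)$. A prime on a function will mean precomposition with $L\mapsto\det E\otimes L^{-1}$. Then $[\delta_L,\delta_{L_1}](E)$ equals $(a-a')(L)$ if $L\otimes L_1\simeq\det E$, and is zero otherwise.

Let $\mathsf s_i$ and $\mathsf s$ be precomposition with $L\mapsto L(x_i)$ and $L\mapsto L(1)$. Sort the points of $\PP\Hom(L,E)$ by the saturation of the image. This gives $d(L)=\sum_N\dim H^0(N)\,a(L\otimes N)$, a finite sum. For $0\leq l_i<p_i$ we have $\dim H^0(\cO(k)(\sum l_ix_i))=\max(0,k+1)$. Hence
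\[
\textstyle\prod_i(1-\mathsf s_i)\,d=(1-\mathsf s)^{r-2}a .
\]
The same identity holds for $d'$ and $a'$ with the shifts inverted. Multiplying it by $(-1)^r\mathsf s^{r-2}$ gives
\[
\textstyle\prod_i(1-\mathsf s_i)\,\mathsf s_\omega d'=(1-\mathsf s)^{r-2}a',\qquad\mathsf s_\omega=\mathsf s^{r-2}\prod_i\mathsf s_i^{-1}.
\]
Here $\mathsf s_\omega$ is the shift by the canonical bundle. By Serre duality, $(\mathsf s_\omega d')(L)=\dim\Ext^1(L,E)$. Subtracting, we obtain
\[
\textstyle(1-\mathsf s)^{r-2}(a-a')=\prod_i(1-\mathsf s_i)\,\langle-,E\rangle,
\]
where $\langle\ ,\ \rangle$ is the Euler form. The right side vanishes. Indeed, $(1-\mathsf s_1)\langle-,E\rangle$ sends $L$ to $-\langle L(x_1)/L,E\rangle$, and this is invariant under $\mathsf s_2$. Thus the bracket kills $(t_1-t_2)^{r-2}\n_1^{\otimes2}$.

We now show by induction that $\beta(J\n_1^{\otimes n})=0$ for an ideal $J\subseteq B$ whose zeros lie on the diagonal. Write $\beta(u\otimes u_n)=[\beta(u),u_n]$. This kills the multiples of the ideal already found in $t_1,\dots,t_{n-1}$. By the Jacobi identity it is a sum of terms, each involving some $[u_k,u_n]$. So it also kills the multiples of $\prod_{k<n}(t_k-t_n)^{r-2}$. Let $J$ be the sum of these two ideals. Then $J\cap B^{S_n}$ annihilates $\n_n$.
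\end{proof}

Let $\n_{\mathbf m}\subseteq\n_n$ be the summand of type $\mathbf m$. It is a $B^{S_n}$-submodule, graded by the degree of bundles.

\begin{lemma}\label{lem:roots}
We have $\n_{\mathbf m}\neq0$ if and only if $\mathbf m$ is a root. In that case its support is the whole diagonal.
\end{lemma}
\begin{proof}
Elements of $\n$ are primitive, so Theorem~\ref{thm:known}(a) gives necessity.

For sufficiency, view bundles on $\X$ as parabolic bundles on $\PP^1$. Those with trivial underlying bundle form an exact subcategory closed under extensions. It is equivalent to the category of quiver representations with injective maps, which is also closed under extensions. So the two Hall products agree on functions supported in this subcategory. A root space $\mathfrak g_\alpha$ with $\alpha_0>0$ is spanned by brackets of root vectors with central coordinate $1$. These root vectors are supported on indecomposable representations with a one-dimensional center, and such representations correspond to line bundles. Theorem~\ref{thm:known}(b) now embeds $\mathfrak g_\alpha$ in $\n_{\mathbf m}$.

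Finally, the support of a graded module is stable under scaling, and the diagonal is a single orbit.
\end{proof}

\subsection{Computing the spectrum}

\begin{theorem}\label{thm:spectrum}
$W_n$ is finite-dimensional. A system $\xi$ occurs in it if and only if:
\begin{enumerate}
\item there is $z\in\C^\times$ such that each $\xi_x$ consists of $p_x$-th roots of $z$;
\item the multiplicities of the $p_i$-th roots of $z$ in the $\xi_{x_i}$ form a root;
\item $\prod_ie_n(\xi_{x_i})^{b_i}=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
A positive power of $\tau$ is a positive power of $t_1\cdots t_n$. By Lemma~\ref{lem:diag}, the finite module $W_n$ therefore has finite support.

A system occurs in $W_n$ exactly when it is a quotient of $\n_n$ and satisfies (c). Lemma~\ref{lem:diag} forces (a). So fix $z$, and put
\[
\mathfrak b=(t_1-z,\dots,t_n-z),\qquad\bar\n=\n_n/(\mathfrak b\cap B^{S_n})\n_n .
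\]
We must show that a system satisfying (a) for this $z$ occurs in $\bar\n$ if and only if it satisfies (b). By Lemma~\ref{lem:roots} and Nakayama's lemma, the types appearing in $\bar\n$ are exactly the roots of rank $n$.

The images of $\mathfrak b^k\n_1^{\otimes n}$ form a finite filtration of $\bar\n$, stable under all $D_Q$. Its graded pieces are quotients of
\[
\mathfrak b^k/\mathfrak b^{k+1}\otimes\bigl(\n_1/(t-z)\bigr)^{\otimes n},\qquad\n_1/(t-z)=\textstyle\bigotimes_i\C[\theta_{x_i}]/(\theta_{x_i}^{p_i}-z).
\]
By Lemma~\ref{lem:local}(b), the $D_Q$ at $x_i$ act on the $i$-th tensor factor as nonzero multiples of the matrix units, and every matrix unit appears. Hence $\operatorname{gr}\bar\n$ is a polynomial representation of $\prod_i\GL_{p_i}$. Its weights for the diagonal torus are the types, that is, the roots.

The operator $H_{x_i,\psi_m}$ acts as the element $\theta_{x_i}^m\in\mathfrak{gl}_{p_i}$. The matrix $\theta_{x_i}$ has the $p_i$ distinct roots $\zeta$ of $z$ as eigenvalues. So the centralizers of the $\theta_{x_i}$ form another maximal torus. It is conjugate to the diagonal one, so it has the same weights. On its weight space of weight $(m_{i,\zeta})$, the operator $H_{x_i,\psi_m}$ acts by $\sum_\zeta m_{i,\zeta}\zeta^m$. This is the claim.
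\end{proof}

Say that a system $\xi$ \emph{matches} a parameter $\sigma$ if $\sigma(\gamma_c)$ has eigenvalues $\{\zeta^m:\zeta\in\xi_x\}$ for every place $c$. Here $m$ and $x$ are as in Lemma~\ref{lem:knot}.

\begin{corollary}\label{cor:match}
Every irreducible parameter of rank $n$ matches a system occurring in $W_n$. Every system occurring in $W_n$ matches a parameter.
\end{corollary}
\begin{proof}
Fix $z\in\C^\times$. Let $\zeta_{ij}$ be its $p_i$-th roots, and put $\eta_{ij}=\zeta_{ij}^{-b_i}$. Then
\[
\textstyle\prod_j(T-\eta_{ij})=(T^{p_i/g_i}-z^{-b_i/g_i})^{g_i}.
\]
By \eqref{eq:param}, the parameters with $\sigma(h)=z$ are exactly the solutions $A_i=\sigma(\lambda_i)$ of \eqref{eq:DS}.

Suppose $A_i$ has characteristic polynomial $\prod_j(T-\eta_{ij})^{m_{ij}}$. Let $\xi_{x_i}$ contain $\zeta_{ij}$ with multiplicity $m_{ij}$, and let $\xi_x=\{z,\dots,z\}$ at unmarked points. The eigenvalues of $\sigma(\lambda_x^kh^l)$ are $\zeta^{p_xl-b_xk}$ for $\zeta\in\xi_x$. So $\xi$ matches $\sigma$, by Lemma~\ref{lem:knot}. Condition (c) of Theorem~\ref{thm:spectrum} reads $\prod\eta_{ij}^{m_{ij}}=1$.

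If $\sigma$ is irreducible, then $\sigma(h)$ is a scalar. Theorem~\ref{thm:known}(c) supplies such an array $\mathbf m$ which is a root, and $\prod\det A_i=1$ gives condition (c). The second assertion follows from Theorem~\ref{thm:known}(d).
\end{proof}

\section{From the curve to the cone}\label{s:cone}

\subsection{Poincar\'e series}
A \emph{lattice} in a bundle $M$ on $U$ is an extension $\cE$ of $M$ to a bundle on $Y$. Write $\bar\cE=\cE|_\X$. Reflexive sheaves on $Y$ are locally free. So lattices in $M$ correspond to lattices in its generic fiber over the valuation ring of $\X$.

\begin{definition}
For $u\in\cH_n$, put
\[
(\sP u)(M)=\int_{\text{lattices }\cE\text{ in }M}u(\bar\cE)\,d\chi,\qquad\cA_n(U)=\sP(\cH_n).
\]
\end{definition}

Summation over integral models is used in the same way for curves over local fields \cite{BK,BKPW}. Here it converges because $\deg\cL>0$.

\begin{lemma}\label{lem:bounded}
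The lattices in $M$ whose reduction lies in a given bounded family are contained in a Quot scheme of finite type. Hence $\sP u$ is defined, and it is constructible.
\end{lemma}
\begin{proof}
Fix a lattice $\cE_0$. If $a$ is maximal with $\cE\subseteq\cE_0(-a\X)$, there is a nonzero map $\bar\cE\to\bar\cE_0\otimes\cL^a$. This bounds $a$ from below. Exchanging $\cE$ and $\cE_0$, we find $j$, independent of $\cE$, with
\begin{equation}\label{eq:sandwich}
\cE_0(-j\X)\subseteq\cE\subseteq\cE_0(j\X).
\end{equation}
So $\cE$ is determined by the quotient $\mathcal Q=\cE_0(j\X)/\cE$ of the fixed sheaf $\mathcal G=\cE_0(j\X)/\cE_0(-j\X)$. The multiplicity of $\mathcal Q$ along $\X$ is bounded, and
\[
h^1(\mathcal Q)\leq h^1(\mathcal G),\qquad h^0(\mathcal Q)\leq h^0(\mathcal G)+h^1(\cE)\leq h^0(\mathcal G)+\textstyle\sum_{k\geq0}h^1(\bar\cE\otimes\cL^k).
\]
The last inequality uses the theorem on formal functions, and the last sum is uniformly bounded. The same estimates hold after twisting by any fixed line bundle from $\X$. A finite sum of such line bundles is a generating sheaf. So only finitely many Hilbert polynomials occur, and the corresponding Quot schemes are projective \cite{OS}.

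Now let $M$ be a bundle on $U\times B$, with $B$ smooth and connected. A reflexive extension to $Y\times B$ is locally free outside codimension three. After shrinking $B$ it is a family of lattices $\cE_0$, and the bounds above are uniform. So $\sP u$ is the pushforward of a constructible function on a relative Quot scheme. Noetherian induction finishes the proof.
\end{proof}

\begin{proposition}\label{prop:intertwine}
Let the closure of the place $c$ meet $\X$ in $mx$, and let $\phi=e_i(\theta_1^m,\dots,\theta_n^m)$. Then $T_c^i\,\sP=\sP\,H_{x,\phi}$.
\end{proposition}
\begin{proof}
For a lattice $\cE$ in $M$, put $\cE_V=\ker(\cE\to M|_c/V)$. The map $\cE\mapsto\cE_V$ is a bijection from lattices in $M$ to lattices in $M_V$, because it changes nothing at the generic point of $\X$. It is piecewise algebraic by generic flatness. The quotient $\cE/\cE_V$ has no $v$-torsion, so
\[
\bar\cE(-mx)\subseteq\bar\cE_V\subseteq\bar\cE .
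\]
Thus $u(\bar\cE_V)$ vanishes unless $\bar\cE$ lies in a bounded family, and we may assume \eqref{eq:sandwich}.

On the completion at $x$, consider the group $1+v^{N}\End(\cE_0)$, where $N>2j$ is a multiple of $p_x$. It preserves every such $\cE$ and acts trivially on $\bar\cE$. Its image in $\GL(M|_c)$ contains a congruence subgroup. So $\bar\cE_V$ depends only on a jet of $V$, of order independent of $\cE$. Fubini's theorem gives
\[
(T_c^i\sP u)(M)=\int_\cE\int_Vu(\bar\cE_V)\,d\chi\,d\chi .
\]

It remains to show that $\{V:\bar\cE_V=E'\}$ has Euler characteristic $\phi[\bar\cE/E']$. Choose a basis of $\bar\cE$ adapted to $E'$, and lift it to a homogeneous basis $\mathbf e_k$ of $\cE$ over $\C[\![s,v]\!]$. This splits $M|_c$ into lines. The diagonal torus acts on the jet spaces of $\Gr^i(M|_c)$ and preserves our set. Its fixed points are the coordinate subspaces, indexed by the subsets $I$ of size $i$.

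Let $\varphi(s,v)$ be the equation of the closure of $c$, so that $\varphi(s,0)$ has order $m$. For the subspace indexed by $I$, a basis of $\cE_V$ consists of $\varphi\mathbf e_k$ for $k\in I$ and $\mathbf e_k$ for $k\notin I$. So our set contains one fixed point if the exponents of $E'$ are a permutation of $(m^i,0^{n-i})$, and none otherwise. This number is $\phi[\bar\cE/E']$.
\end{proof}

\subsection{The twisted cocenter}

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item $\sP(u*u')=\sP(\tau u'*u)$ for all $u,u'\in\cH$.
\item Let $u_1,\dots,u_k\in\n$, and let $M_1,\dots,M_l$ be nonzero bundles. The value of $\sP(u_1*\dots*u_k)$ on $\bigoplus M_a$ is $0$ if $l>k$. If $l=k$, it is $\sum_{\rho\in S_k}\prod_a(\sP u_{\rho(a)})(M_a)$.
\item If $u\in\n$ and $E$ is a bundle on $\X$, then $(\sP u)(\pi^*E|_U)=\sum_{k\in\Z}u(E\otimes\cL^k)$.
\item $\sP$ induces an injective map on $W$.
\end{enumerate}
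\end{lemma}
\begin{proof}
(a) Subbundles of $\bar\cE$ correspond to lattices $\cE'$ with $\cE(-\X)\subseteq\cE'\subseteq\cE$. So the left side is the integral of $u(\cE'/\cE(-\X))\,u'(\cE/\cE')$ over such pairs. The same pairs parametrize the subbundles
\[
\cE(-\X)/\cE'(-\X)\simeq(\cE/\cE')\otimes\cL
\]
of $\bar\cE'$, whose quotient is $\cE'/\cE(-\X)$. This gives the right side.

(b) Localize for the torus scaling the $M_a$. The fixed lattices are the direct sums of lattices in the $M_a$. Now apply \eqref{eq:coproduct}.

(c) Take $\cE_0=\pi^*E$. Scaling the fibers of $\pi$ gives an action of $\C^\times$ on the Quot scheme of Lemma~\ref{lem:bounded}. It preserves the isomorphism class of $\bar\cE$. The fixed lattices are the graded ones, $\prod_kG_k\otimes\cL^k$, where $(G_k)_{k\in\Z}$ is an increasing finite filtration of $E$ by subbundles. The reduction of such a lattice is $\bigoplus_k(G_k/G_{k-1})\otimes\cL^k$. Since $u$ is primitive, only filtrations with a single jump contribute.

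(d) Taking $u=\delta_0$ in (a) gives $\sP\tau=\sP$. Every class in $W_n$ has a representative $u$ supported in degrees $[0,n\deg\cL)$. For $E$ in this range of degrees, (c) gives $(\sP u)(\pi^*E|_U)=u(E)$.
\end{proof}

Let $\mathcal K\subseteq\cH$ be the span of the elements $u*u'-\tau u'*u$. The $H_{x,\psi_m}$ are derivations commuting with $\tau$, so they preserve $\mathcal K$. Let $\mathrm{Fil}_k\subseteq\cH$ be the span of the products of at most $k$ elements of $\n$.

\begin{theorem}\label{thm:cocenter}
The map $\sP$ induces an isomorphism $\cH/\mathcal K\simeq\bigoplus_n\cA_n(U)$. Multiplication induces an isomorphism $\Sym W\simeq\operatorname{gr}(\cH/\mathcal K)$, under which the $H_{x,\psi_m}$ act as derivations.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:P}(a), $\sP$ kills $\mathcal K$. For $u'\in\n$ and $u\in\mathrm{Fil}_{k-1}$ we have
\[
(u'-\tau u')*u\equiv[u',u]\pmod{\mathcal K},\qquad[u',u]\in\mathrm{Fil}_{k-1}.
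\]
So there are surjections
\[
\Sym^kW\twoheadrightarrow\operatorname{gr}_k(\cH/\mathcal K)\twoheadrightarrow\sP(\mathrm{Fil}_k)/\sP(\mathrm{Fil}_{k-1}).
\]
By Lemma~\ref{lem:P}(b), evaluation on direct sums of $k$ nonzero bundles is defined on the last space. It sends an element of $\Sym^kW$ to the symmetrized product of the corresponding functions. This map is injective by Lemma~\ref{lem:P}(d). So both surjections are bijective. The filtration is finite in each rank, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:spectrum} and~\ref{thm:cocenter} show that $\cA_n(U)$ is finite-dimensional. By Proposition~\ref{prop:intertwine}, the $T_c^i$ act on it through the commuting operators $H_{x,\phi}$. By the same proposition, an eigenvector whose system matches $\sigma$ has parameter $\sigma$.

By Theorem~\ref{thm:cocenter}, the systems occurring in $\cA_n(U)$ are the unions of systems occurring in $W_{n_1},\dots,W_{n_k}$, where $\sum n_a=n$. Unions of systems match direct sums of parameters. Part (a) follows by applying Corollary~\ref{cor:match} to the composition factors of $\sigma$.

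For (b), take the eigenvector in $W_n$. It vanishes on decomposable bundles by Lemma~\ref{lem:P}(b).

For (c), a joint eigenspace of the $T_c^i$ is stable under all $H_{x,\phi}$, so some system occurs in it. This system matches a parameter by Corollary~\ref{cor:match}.
\end{proof}

\section{Quotient singularities and simple curves}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $Z\subseteq\Gamma$ be the subgroup of scalars. Then $U$ is the cone attached to $\X=[\PP^1/(\Gamma/Z)]$ and $\cL=\cO_{\PP^1}(|Z|)$.

Bundles on the punctured formal plane extend to free modules. So the bundles on $U$ are the $\rho\otimes\cO$, for representations $\rho$ of $\Gamma$. By the equivariant form of Grothendieck's splitting theorem, the indecomposable bundles on $\X$ are the $E=\rho\otimes\cO_{\PP^1}(j)$ with $\rho$ irreducible and $Z$ acting trivially. Each $\rho$ occurs, for exactly one class of $j$ modulo $|Z|$, and $\pi^*E|_U\simeq\rho\otimes\cO$.

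We claim that $\delta_E\in\n$. The type $\mathbf m$ of $E$ is a root, so $\n_{\mathbf m}\neq0$. The element $t_1+\dots+t_n$ does not vanish on the diagonal. It therefore acts invertibly on $\n_{\mathbf m}$, raising the degree by one. The degrees of bundles of type $\mathbf m$ form a coset of $\Z$. So $\n_{\mathbf m}$ contains a nonzero function of degree $\deg E$.

Let $E'=\rho'\otimes\cO_{\PP^1}(j')$ lie in its support. Type and degree determine the class in $K_0(\X)$. Hence $j'=j$, and
\[
\dim\Hom_\Gamma(\rho,\rho')=\langle E,E'\rangle=\langle E,E\rangle=1 .
\]
So $E'\simeq E$, which proves the claim.

By Lemma~\ref{lem:P}(b)(c), $\sP\delta_E$ is the indicator function of $\rho\otimes\cO$. So $W$ is the space of all functions on indecomposable bundles on $U$. Theorem~\ref{thm:cocenter} now gives $\dim\cA_n(U)=|\Bun_n(U)|$, proving (a).

For (b), every element of $\Gamma$ stabilizes a line. As there are no reflections, the stabilizer of a line acts faithfully on it. The stabilizer is then generated by an element of $\gamma_c$, where $c$ is the image of the line. So the eigenvalues of the $T_c^i$ determine the character of $\sigma$. The $f_\sigma$ therefore have distinct eigenvalues, and their number is $\dim\cA_n(U)$.
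\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
The first assertion is Theorem~\ref{thm:main}(a). The stack $U$ is the quotient of the punctured surface $z^2=F$ by $z\mapsto-z$. If $F$ is simple, this surface is $\C^2/\Gamma_0$ with $\Gamma_0\subset\SL_2(\C)$. The involution lifts to $\C^2$ and generates with $\Gamma_0$ a finite group, which can be linearized. Now apply Theorems~\ref{thm:finite}(a) and~\ref{thm:main}(c).
\end{proof}

\begin{example}\label{ex:cusp}
Let $F=x^2-y^3$. Write $A=S/(F)$ and $\widetilde A=\C[\![T]\!]$, with $x=T^3$ and $y=T^2$. The only indecomposable bundle of rank two corresponds to $N=\widetilde A$. The standard representation $\mathrm{st}$ of the trefoil group onto $\SL_2(\Z)$ is an irreducible parameter. By Theorem~\ref{thm:main}(b), $\delta_{\widetilde A}$ has parameter $\mathrm{st}$.

We check two eigenvalues by hand. Present $N$ by $S^2\to\widetilde A$, $(a,b)\mapsto a+bT$. Let $c$ be a coordinate axis, and let $V$ be spanned by a primitive vector $(a,b)$.
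\begin{itemize}
\item For $c=\{y=0\}$ we get $N_V=T^2\widetilde A+A(a+bT)$. This is isomorphic to $\widetilde A$ exactly when $a(0)=0$. The eigenvalue is $1$.
\item For $c=\{x=0\}$ we get $N_V=T^3\widetilde A+A(a+bT)$. This is always free, since $a+bT$ has order at most one. The eigenvalue is $0$.
\end{itemize}
These are the traces of elements of order $6$ and $4$ in $\SL_2(\Z)$, as predicted.

Now let $n\geq2d$. The space $\cA_{\GL_d}$ of \cite{HJ} consists of the functions on the modules $\widetilde A^a\oplus A^{d-a}$ with $0\leq a\leq d$. By Theorem~\ref{thm:cocenter}, its $d+1$ eigenfunctions have the parameters $\mathrm{st}^{\oplus a}\oplus\mathbf1^{\oplus(n-2a)}$.
\end{example}

\begin{example}\label{ex:E8}
The $E_8$ surface singularity has two indecomposable modules $M_1,M_2$ of rank two. Let $c$ be the image of a line whose stabilizer has order $10$. The two irreducible characters of degree two take the values $(1\pm\sqrt5)/2$ on $\gamma_c$. So the integer matrix with entries $\chi\{V:(M_a)_V\simeq M_b\}$ has characteristic polynomial $T^2-T-1$.
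\end{example}

\section{Hecke operators over a finite field}
In this section we prove Theorem~\ref{thm:q}. The square root below plays the role of the half-densities in \cite{EFK,BK}.

Each $K_c$ is now a locally compact field. Fix a local equation of each place. For $M'=M_V$, put $\cP=\mathcal End(M)\cap\mathcal End(M')$. Then
\[
\mathcal End(M)/\cP=\mathsf T,\qquad\mathcal End(M')/\cP\simeq\mathsf T^*,
\]
where $\mathsf T=\Hom(V,M|_c/V)$ is the tangent space of the Grassmannian at $V$. The second isomorphism comes from the trace pairing and the local equation. Choose a basis of $\mathsf T$, and let $dt$ and $dt^*$ be the Haar measures given by this basis and its dual.

Let $\mathcal G'\subseteq\mathcal G$ be bundles whose quotient is a sum of such spaces at distinct places. Then $H^0(\mathcal G)/H^0(\mathcal G')$ is a compact open subgroup of $\mathcal G/\mathcal G'$. Write $[\mathcal G:\mathcal G']$ for its volume. These volumes are powers of $q$, and they are multiplicative in towers. Define a density at $V$ by
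\[
\left(\frac{[\mathcal End(M'):\cP]}{[\mathcal End(M):\cP]}\right)^{1/2}dt .
\]
A change of basis scales $dt$ and $dt^*$ inversely, so the density is well defined. It is invariant under $\Aut(M)$, whose orbits are open, as in \S\ref{ss:hecke}. Hence it is locally constant, and the operators \eqref{eq:T} are defined on all functions. Small balls have measure in $q^{\frac12\Z}$, so setting $q^{1/2}=1$ amounts to counting balls, as in Serre's invariant \cite{Ser}.

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Let $c\neq c'$. The product of two operators at $c$ and $c'$, in either order, integrates $f(M_V\cap M_{V'})$ over $\Gr^i(M|_c)\times\Gr^{i'}(M|_{c'})$. The orbits of $\Aut(M)$ on this product are open, so Fubini's theorem applies. It suffices to compare the two densities.

Let $\mathcal G_0,\mathcal G_1,\mathcal G_2$ be the endomorphism sheaves of $M$, $M_V$ and $M_V\cap M_{V'}$. Put $\cP_{kl}=\mathcal G_k\cap\mathcal G_l$. Checking at $c$ and at $c'$ separately, we find $\cP_{02}\subseteq\cP_{01}\cap\cP_{12}$. Suppose we modify at $c$ first. Relative to $dt\,dt'$, the square of the density is
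\[
\frac{[\mathcal G_1:\cP_{01}]}{[\mathcal G_0:\cP_{01}]}\cdot\frac{[\mathcal G_2:\cP_{12}]}{[\mathcal G_1:\cP_{12}]}
=\frac{[\mathcal G_1:\cP_{02}]}{[\mathcal G_0:\cP_{02}]}\cdot\frac{[\mathcal G_2:\cP_{02}]}{[\mathcal G_1:\cP_{02}]}
=\frac{[\mathcal G_2:\cP_{02}]}{[\mathcal G_0:\cP_{02}]}.
\]
The last expression does not involve the intermediate bundle. So it is also the square of the density for the other order.
\end{proof}

\begin{thebibliography}{BKPW}
\bibitem[BK]{BK} A.~Braverman and D.~Kazhdan, \emph{Automorphic functions on moduli spaces of bundles on curves over local fields: a survey}, arXiv:2112.08139.
\bibitem[BKPW]{BKPW} A.~Braverman, D.~Kazhdan, A.~Polishchuk and K.~F.~Wong, \emph{Hecke operators for curves over non-archimedean local fields and related finite rings}, arXiv:2305.09595.
\bibitem[CB04]{CB} W.~Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES 100 (2004).
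\bibitem[CB10]{CB2} W.~Crawley-Boevey, \emph{Kac's theorem for weighted projective lines}, J. Eur. Math. Soc. 12 (2010).
\bibitem[CBH]{CBH} W.~Crawley-Boevey and A.~Hubery, \emph{The Deligne--Simpson problem}, arXiv:2509.11998.
\bibitem[CBS]{CBS} W.~Crawley-Boevey and P.~Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006).
\bibitem[DSX]{DSX} R.~Dou, J.~Sheng and J.~Xiao, \emph{Complex Lie algebras corresponding to weighted projective lines}, arXiv:1004.0080.
\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
\bibitem[EFK]{EFK} P.~Etingof, E.~Frenkel and D.~Kazhdan, \emph{Hecke operators and analytic Langlands correspondence for curves over local fields}, Duke Math. J. 172 (2023).
\bibitem[HJ]{HJ} Y.~Huang and R.~Jiang, \emph{Flag Quot and Coh zeta functions}, arXiv preprint, November 2026.
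\bibitem[Jor]{Jor} D.~Jordan, \emph{Langlands duality for skein modules of 3-manifolds}, arXiv:2302.14734.
\bibitem[Joy]{Joy} D.~Joyce, \emph{Configurations in abelian categories. II. Ringel--Hall algebras}, Adv. Math. 210 (2007).
\bibitem[Kap]{Kap} M.~Kapranov, \emph{Eisenstein series and quantum affine algebras}, J. Math. Sci. 84 (1997).
\bibitem[KW]{KW} A.~Kapustin and E.~Witten, \emph{Electric-magnetic duality and the geometric Langlands program}, Commun. Number Theory Phys. 1 (2007).
\bibitem[KT]{KT} Y.~Kojima and Y.~Tachikawa, \emph{On homomorphisms from finite subgroups of $SU(2)$ to Langlands dual pairs of groups}, arXiv:2505.01253.
\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Notes on motives in finite characteristic}, Progr. Math. 270 (2009).
\bibitem[LS]{LS} F.~Loeser and J.~Sebag, \emph{Motivic integration on smooth rigid varieties and invariants of degenerations}, Duke Math. J. 119 (2003).
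\bibitem[Lus]{Lus} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
\bibitem[OS]{OS} M.~Olsson and J.~Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra 31 (2003).
\bibitem[Pin]{Pin} H.~Pinkham, \emph{Normal surface singularities with $\C^*$ action}, Math. Ann. 227 (1977).
\bibitem[Rie]{Rie} C.~Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994).
\bibitem[Sch]{Sch} O.~Schiffmann, \emph{Noncommutative projective curves and quantum loop algebras}, Duke Math. J. 121 (2004).
\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Classification des vari\'et\'es analytiques $p$-adiques compactes}, Topology 3 (1965).
\end{thebibliography}

\end{document}
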